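# A short proof of Tsou's limit theorem for eigenvalue counts in representations of the symmetric group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let an Ewens random permutation act on $k$-tuples, on $k$-subsets, or in the irreducible representation $S^{(n-k,1^k)}$, where $k\ge2$. Tsou proved that the normalized number of eigenvalues in an arc has a compactly supported limit law, and he computed its moments. We give a short elementary proof. One observation about characters treats all three representations at once. The identity obtained by deleting a cycle then bounds the error and gives a recursion for the moments. The same proof covers every test function of bounded variation and every irreducible representation $S^{(n-k,\lambda)}$ with $\lambda\vdash k$ fixed.

## 1. Introduction

For a permutation $\sigma$, let $K(\sigma)$ be its number of cycles and $C_j(\sigma)$ its number of cycles of length $j$. We write $\gamma$ for a cycle and $|\gamma|$ for its length. The Ewens measure on $\mathfrak S_n$ gives $\sigma$ probability proportional to $\theta^{K(\sigma)}$. Throughout, $\theta>0$ and $k\ge2$ are fixed, and $p=k-1$.

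### Known results

For permutation matrices, the number of eigenvalues in an arc is asymptotically Gaussian. This is due to Wieand [11] for $\theta=1$ and to Ben Arous and Dang [2] for all $\theta$. Tsou [8] found a different behaviour in three larger representations:

- the permutation representation on $k$-tuples of distinct points, for which we put $c=1$;
- the permutation representation on $k$-subsets, with $c=1/k!$;
- the irreducible representation $S^{(n-k,1^k)}$, with $c=1/k!$.

**Theorem 1** (Tsou [8, Theorems 1.1 and 1.2, Corollary 1.1]). *Let $0<\alpha<\beta<1$, with $1,\alpha,\beta$ linearly independent over $\mathbb Q$. Let $\sigma\in\mathfrak S_n$ be Ewens distributed. In any of the three representations, let $X_n$ count the eigenvalues $e^{2\pi i\phi}$ of $\sigma$ with $\phi\in(\alpha,\beta)$. Then*
$$
\frac{X_n-\mathbb EX_n}{c\,n^{p}}\qquad\text{and}\qquad \frac1{n^p}\sum_{j=1}^n j^pC_j\,(\{j\alpha\}-\{j\beta\})
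$$
*converge in law to the same random variable $Y\in[-1,1]$. As formal power series,*
$$
\sum_{m\ge0}\mathbb E[Y^m]\,\frac{\Gamma(mp+\theta)}{\Gamma(\theta)\,m!}\,z^m
=\exp\Big(\sum_{m\ge1}\frac{2\theta\,(2mp-1)!}{(2m+2)!}\,z^{2m}\Big).\tag{1}
$$
*If $k=2$ and $\theta=1$, the density of $Y$ on $[-1,1]$ is*
$$
\frac{e^{3/2}}{\pi}\,|t|^{t^2}\,(1-|t|)^{-(1-|t|)^2/2}\,(1+|t|)^{-(1+|t|)^2/2}\,\sin\frac{\pi(1-|t|)^2}{2}.\tag{2}
$$

Formula (2) is Tsou's formula with the powers of $|t|$ collected, and $0^0=1$. In [8] the hypothesis is worded as "$\alpha$ and $\beta$ are irrational and linearly independent over $\mathbb Q$". For (1) to hold, this must be read as above. Section 5.1 treats all other endpoints and gives a counterexample to the literal reading.

The only earlier proof I know is Tsou's. It treats the three representations in turn, using double partitions, binary necklaces, and Stembridge's tableau formula for eigenvalues. It then expands each moment into multiple sums indexed by partitions. These sums are evaluated with a summability lemma and discrepancy estimates on tori of arbitrarily high dimension, and are reassembled with Bell polynomials. The sequel [9] concerns the microscopic scale.

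### What is new

The main contribution is the proof, which needs none of that machinery. It uses a single reduction for all the representations, and the moments require only a one-dimensional Riemann sum. It also gives a more general statement.

Say that representations $\rho_n$ of $\mathfrak S_n$ have **leading term $cC_1^k$** if, for all large $n$ and all $\sigma\in\mathfrak S_n$,
$$
\operatorname{tr}\rho_n(\sigma)=c\,C_1^k+Q(C_1,C_2,\dots).
$$
Here $c>0$, and $Q$ is a fixed polynomial in finitely many variables, of total degree at most $k-1$. Every variable $C_j$ is given degree one.

Fix an integrable function $f:[0,1)\to\mathbb R$. For a matrix $M$ of finite order, with eigenvalues $e^{2\pi i\phi_j}$ and $\phi_j\in[0,1)$, put
$$
D(M)=\sum_j\Big(f(\phi_j)-\int_0^1f\Big).
$$
Define also
$$
w(\ell)=\sum_{j=0}^{\ell-1}f(j/\ell)-\ell\int_0^1f,
\qquad
S(\sigma)=\sum_{\gamma}|\gamma|^{p}\,w(|\gamma|),
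$$
where the last sum is over the cycles of $\sigma$.

**Theorem 2.** *Let $\sigma\in\mathfrak S_n$ be Ewens distributed, and suppose that $w$ is bounded.*

**(a)** *If $\rho_n$ has leading term $cC_1^k$, then for every $\varepsilon>0$,*
$$
\mathbb E\,\big|D(\rho_n(\sigma))-cS(\sigma)\big|=O(n^{k-2+\varepsilon}).
$$

**(b)** *Suppose that the Cesàro means $\omega_r=\lim_{N}\frac1N\sum_{\ell\le N}w(\ell)^r$ exist for all $r\ge1$. Then $S/n^p$ converges in law, with all moments, to a random variable $Y$ satisfying $|Y|\le\sup|w|$. As formal power series,*
$$
\sum_{m\ge0}\mathbb E[Y^m]\,\frac{\Gamma(mp+\theta)}{\Gamma(\theta)\,m!}\,z^m
=\exp\Big(\theta\sum_{r\ge1}\Gamma(rp)\,\omega_r\,\frac{z^r}{r!}\Big).\tag{3}
$$

For comparison with (a), the error bound for tuples in the proof of [8, Lemma 2.1] is $O(n^{k-3/2}\log^2n)$.

Sections 2 and 3 prove Theorem 2, and Section 4 deduces Theorem 1. Section 5 contains extensions that these proofs do not use. No result of [8] is assumed. Beyond basic analysis, Sections 2–4 use three textbook facts.

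1. The number $\tau(s)$ of divisors of $s$ is $O(s^\varepsilon)$. For Theorem 1, the trivial bound $\tau(s)\le2\sqrt s$ is enough.
2. $S^{(n-k,1^k)}\cong\bigwedge^kV$, where $V\subset\mathbb C^n$ is the space of vectors with sum zero [4, Exercise 4.6].
3. Weyl's theorem [6, §1.6]: if $1,\xi_1,\dots,\xi_d$ are linearly independent over $\mathbb Q$ and $g$ is Riemann integrable on $[0,1]^d$, then $g(\{\ell\xi_1\},\dots,\{\ell\xi_d\})$ has Cesàro mean $\int g$. Theorem 1 needs only $d=2$.

## 2. From eigenvalues to cycles

Rescale $f$ so that $|w|\le1$, and identify each permutation with its matrix. A cycle of length $\ell$ contributes the $\ell$-th roots of unity to the spectrum. Hence, for any permutation $\pi$ of a finite set,
$$
D(\pi)=\sum_{\gamma}w(|\gamma|),\qquad\text{so}\qquad |D(\pi)|\le K(\pi).\tag{4}
$$
If $\pi'$ permutes $N$ points, the action on the Cartesian product satisfies
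$$
K(\pi\times\pi')\le N\,K(\pi).\tag{5}
$$
To see this, mark one point in each cycle of $\pi$. Every cycle of $\pi\times\pi'$ contains a pair whose first coordinate is marked.

Put
$$
G(\sigma)=\sum_{\gamma\ne\gamma'}\gcd(|\gamma|,|\gamma'|),
$$
summed over ordered pairs of distinct cycles. This is the number of cycles of $\sigma\times\sigma$ on the pairs whose two coordinates lie in different cycles of $\sigma$.

**Lemma 3.** *If $\rho_n$ has leading term $cC_1^k$, then uniformly in $\sigma\in\mathfrak S_n$,*
$$
D(\rho_n(\sigma))=cS(\sigma)+O\big(n^{k-2}(K(\sigma)+G(\sigma))\big).
$$

*Proof.* Let $F_r(\sigma)=\sum_{j\mid r}jC_j(\sigma)$ be the number of fixed points of $\sigma^r$. These relations are triangular, so each $C_j$ is a linear combination of $F_1,\dots,F_j$. Therefore
$$
\operatorname{tr}\rho_n=cF_1^k+\sum_{\mathbf r}q_{\mathbf r}F_{r_1}\cdots F_{r_d},
$$
a fixed finite sum over sequences $\mathbf r=(r_1,\dots,r_d)$ with $0\le d\le k-1$.

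Let $\pi=\sigma\times\dots\times\sigma$ act on $[n]^k$, and let $\pi_{\mathbf r}=\sigma^{r_1}\times\dots\times\sigma^{r_d}$ act on $[n]^d$. Evaluating the last identity at $\sigma^m$ gives
$$
\operatorname{tr}\big(\rho_n(\sigma)^m\big)=c\operatorname{tr}(\pi^m)+\sum_{\mathbf r}q_{\mathbf r}\operatorname{tr}(\pi_{\mathbf r}^m)\qquad(m\ge0).
$$
The sequences $(\zeta^m)_{m\ge0}$, for distinct roots of unity $\zeta$, are linearly independent. So the multiplicities of each eigenvalue satisfy the same linear relation, and
$$
D(\rho_n(\sigma))=cD(\pi)+\sum_{\mathbf r}q_{\mathbf r}D(\pi_{\mathbf r}).
$$

The last sum is $O(n^{k-2}K(\sigma))$. Indeed, the term with $d=0$ is a constant, and for $d\ge1$, (4) and (5) give
$$
|D(\pi_{\mathbf r})|\le n^{d-1}K(\sigma^{r_1})\le r_1n^{k-2}K(\sigma).
$$

It remains to estimate $D(\pi)$. The tuples with all entries in a given cycle $\gamma$ form $|\gamma|^{k-1}$ cycles of $\pi$, each of length $|\gamma|$. Summed over $\gamma$, these contribute exactly $S(\sigma)$ to $D(\pi)$.

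Every other tuple $(x_1,\dots,x_k)$ has $x_1$ and $x_i$ in different cycles of $\sigma$ for some $i\ge2$. For each $i$, such tuples form at most $n^{k-2}G(\sigma)$ cycles of $\pi$, by (5). Hence $|D(\pi)-S(\sigma)|\le(k-1)n^{k-2}G(\sigma)$. ∎

## 3. Deleting a cycle

It is convenient to use unnormalized expectations:
$$
\langle\Phi\rangle_n=\frac1{n!}\sum_{\sigma\in\mathfrak S_n}\theta^{K(\sigma)}\Phi(\sigma),
\qquad
h_n=\langle1\rangle_n=\frac{\theta(\theta+1)\cdots(\theta+n-1)}{n!}\sim\frac{n^{\theta-1}}{\Gamma(\theta)}.
$$
Thus $\mathbb E\Phi=\langle\Phi\rangle_n/h_n$. We allow $n=0$, with $h_0=1$. Differentiating $\log h_n$ in $\theta$ gives
$$
\mathbb EK=\sum_{i=0}^{n-1}\frac{\theta}{\theta+i}=O(\log n).
$$

There are $n!/(\ell\,(n-\ell)!)$ possible cycles of length $\ell$ on $[n]$. Deleting such a cycle $\gamma$ from $\sigma$ removes one factor $\theta$ from the weight. It leaves an arbitrary permutation $\sigma\setminus\gamma$ of the other points. So, if $\Phi(\ell,\cdot)$ depends only on cycle type,
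$$
\Big\langle\sum_\gamma\Phi(|\gamma|,\sigma\setminus\gamma)\Big\rangle_n
=\sum_{\ell=1}^n\frac\theta\ell\,\big\langle\Phi(\ell,\cdot)\big\rangle_{n-\ell}.\tag{6}
$$
This is the standard count behind Watterson's factorial moment formula [10].

### Proof of Theorem 2(a)

Apply (6) once for $K$ and twice for $G$:
$$
\langle K\rangle_n=\theta\sum_{s\le n}\frac{h_{n-s}}s,
\qquad
\langle G\rangle_n=\theta^2\sum_{s\le n}h_{n-s}\sum_{\substack{a+b=s\\a,b\ge1}}\frac{\gcd(a,b)}{ab}.
$$
When $a+b=s$, we have $\frac1{ab}=\frac1s\big(\frac1a+\frac1b\big)$ and $\gcd(a,b)=\gcd(a,s)$. The inner sum therefore equals
$$
\frac2s\sum_{a<s}\frac{\gcd(a,s)}a
\;\le\;\frac2s\sum_{d\mid s}\ \sum_{a\le s,\ d\mid a}\frac da
\;\le\;\frac2s\,\tau(s)(1+\log n).
$$
Comparing the two sums term by term gives
$$
\mathbb EG\le2\theta(1+\log n)\Big(\max_{s\le n}\tau(s)\Big)\,\mathbb EK=O(n^\varepsilon).
$$
Now take expectations in Lemma 3. ∎

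### Proof of Theorem 2(b)

We need one Riemann sum estimate. It is a variant of a classical fact about fractional Cesàro means, which also enter the study of permutation matrices [1, 2].

**Lemma 4.** *Let $a\ge1$ and $b>0$. Let $(v_\ell)_{\ell\ge1}$ be bounded with Cesàro mean $v$, and let $(x_j)_{j\ge0}$ satisfy $x_j/j^{b-1}\to x/\Gamma(b)$. Then*
$$
\frac1{n^{a+b-1}}\sum_{\ell=1}^n\ell^{a-1}v_\ell\,x_{n-\ell}\longrightarrow\frac{\Gamma(a)\,v\,x}{\Gamma(a+b)}.
$$

*Proof.* The definition of $v$ gives $\frac1n\sum_{\ell\le n}v_\ell\, g(\ell/n)\to v\int_0^1g$ for step functions $g$. Since $(v_\ell)$ is bounded, this extends to uniform limits of step functions.

Fix $0<\delta<1$. For $\ell\le(1-\delta)n$, we have uniformly
$$
x_{n-\ell}=\big(x/\Gamma(b)+o(1)\big)(n-\ell)^{b-1}.
$$
The contribution of these terms therefore tends to
$$
\frac{vx}{\Gamma(b)}\int_0^{1-\delta}t^{a-1}(1-t)^{b-1}\,dt .
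$$
The other terms contribute $O\big(n^{-b}\sum_{0\le j<\delta n}|x_j|\big)=O(\delta^b+n^{-b})$, with a constant independent of $\delta$. Let $\delta\to0$ and use the beta integral. ∎

For $m\ge1$, expand just one of the $m$ factors of $S^m$:
$$
S(\sigma)^m=\sum_\gamma|\gamma|^pw(|\gamma|)\,\Big(|\gamma|^pw(|\gamma|)+S(\sigma\setminus\gamma)\Big)^{m-1}.
$$
The binomial theorem and (6) give the exact recursion
$$
\langle S^m\rangle_n=\theta\sum_{r=1}^m\binom{m-1}{r-1}\sum_{\ell=1}^n\ell^{rp-1}\,w(\ell)^r\,\langle S^{m-r}\rangle_{n-\ell}.\tag{7}
$$
Define $B_0=1$ and
$$
B_m=\theta\sum_{r=1}^m\binom{m-1}{r-1}\Gamma(rp)\,\omega_r\,B_{m-r}.\tag{8}
$$
Then, by induction on $m$,
$$
\frac{\langle S^m\rangle_n}{n^{mp+\theta-1}}\longrightarrow\frac{B_m}{\Gamma(mp+\theta)}.
$$
The case $m=0$ is the asymptotic formula for $h_n$. For the inductive step, apply Lemma 4 to each inner sum in (7), with $a=rp$, $b=(m-r)p+\theta$, $v=\omega_r$ and $x=B_{m-r}$.

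Dividing by $h_n$, we obtain
$$
\mathbb E\big[(S/n^p)^m\big]\longrightarrow\frac{\Gamma(\theta)\,B_m}{\Gamma(mp+\theta)}.\tag{9}
$$
Since $\sum_\gamma|\gamma|=n$ and $p\ge1$, we have $|S/n^p|\le\sup|w|$. Convergence of moments therefore implies convergence in law.

Finally, put $B(z)=\sum_{m\ge0}B_mz^m/m!$ and $\Lambda(z)=\theta\sum_{r\ge1}\Gamma(rp)\omega_rz^r/r!$. The recursion (8) says that $B'=\Lambda'B$. Hence $B=e^\Lambda$, which by (9) is (3). ∎

## 4. Proof of Theorem 1

**The characters.** The number of fixed $k$-tuples of distinct points is $C_1(C_1-1)\cdots(C_1-k+1)$. So the tuple representation has leading term $C_1^k$.

A fixed subset is a union of cycles. The trace of $\sigma$ on $\bigwedge^kV$ is the coefficient of $t^k$ in $\det(1+t\sigma|_V)$. So the other two characters are the coefficients of $t^k$ in
$$
\prod_{j\ge1}(1+t^j)^{C_j}
\qquad\text{and}\qquad
\frac1{1+t}\prod_{j\ge1}\big(1-(-t)^j\big)^{C_j}.
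$$
Each coefficient is a signed sum of products $\prod_j\binom{C_j}{m_j}$ with $\sum_jjm_j\le k$. Such a product has degree $\sum_jm_j$. This is less than $k$ except for the product $\binom{C_1}k$, which occurs with coefficient $1$. Both representations therefore have leading term $C_1^k/k!$.

**The limit and its moments.** Take $f=\mathbf 1_{(\alpha,\beta)}$. Counting the integers in $(\ell\alpha,\ell\beta)$ gives $w(\ell)=\{\ell\alpha\}-\{\ell\beta\}$. Thus $S/n^p$ is the second random variable in Theorem 1. By Weyl's theorem,
$$
\omega_r=\int_0^1\!\!\int_0^1(x-y)^r\,dx\,dy=\int_{-1}^1u^r(1-|u|)\,du=
\begin{cases}\dfrac2{(r+1)(r+2)},&r\text{ even},\\[2mm]0,&r\text{ odd}.\end{cases}\tag{10}
$$
Theorem 2(b) gives $S/n^p\to Y$ in law, and (3) becomes (1). In particular, $\mathbb ES/n^p\to\mathbb EY=0$.

The difference $X_n-D(\rho_n(\sigma))$ is deterministic. Theorem 2(a) therefore gives
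$$
\mathbb E\left|\frac{X_n-\mathbb EX_n}{c\,n^p}-\frac{S}{n^p}\right|\longrightarrow0,
$$
so the first random variable in Theorem 1 has the same limit.

**The density.** As in [8], this follows by Stieltjes inversion. Let $k=2$ and $\theta=1$. For $\operatorname{Im}z>0$ and $|z|>1$, formulas (3) and (10) give
$$
\mathbb E\frac1{z-Y}=\frac1z\exp\Big(\sum_{r\ge1}\frac{\omega_r}{rz^r}\Big)=e^{-L(z)},
\qquad L(z)=\int_{-1}^1(1-|u|)\log(z-u)\,du .
$$
By analytic continuation, $\mathbb E(z-Y)^{-1}=e^{-L(z)}$ on the whole upper half-plane. Integrating by parts twice,
$$
L(z)=\tfrac12(z+1)^2\log(z+1)-z^2\log z+\tfrac12(z-1)^2\log(z-1)-\tfrac32 .
$$
This extends continuously to the real axis. Hence $Y$ has density
$$
-\frac1\pi\operatorname{Im}e^{-L(t)}=\frac1\pi e^{-\operatorname{Re}L(t)}\sin\big(\operatorname{Im}L(t)\big).
$$
For $0\le t\le1$ we have $\operatorname{Im}L(t)=\pi(1-t)^2/2$, which gives (2). Negative $t$ follow by symmetry, since $Y$ is bounded and its odd moments vanish. ∎

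## 5. Extensions

### 5.1. All arcs, and all functions of bounded variation

**Proposition 5.** *If $f$ has bounded variation, then $w$ is bounded and all the means $\omega_r$ exist.*

*Proof.* Write $w_J$ for the sequence $w$ attached to the indicator of an interval $J\subset[0,1)$. Then $|w_J|\le1$. If $J$ is nonempty with endpoints $\alpha\le\beta$, then
$$
w_J(\ell)=\{\ell\alpha\}-\{\ell\beta\}+\mathbf 1[\alpha\in J,\ \ell\alpha\in\mathbb Z]-\mathbf 1[\beta\notin J,\ \ell\beta\in\mathbb Z].
$$

We first show that every product $w_{J_1}\cdots w_{J_r}$ has a Cesàro mean. Write each endpoint as a rational number plus an integer combination of reals $\xi_1,\dots,\xi_d$, where $1,\xi_1,\dots,\xi_d$ are linearly independent over $\mathbb Q$. Let $q$ be a common denominator of these rational numbers. On a progression $\ell=qj+a$, the indicator terms are constant. The product is then a Riemann integrable function of $(\{jq\xi_1\},\dots,\{jq\xi_d\})$. Apply Weyl's theorem on each of the $q$ progressions.

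Now write $f=f_1-f_2$, where each $f_i$ is nondecreasing with values in some interval $[0,A]$. The sets $\{f_i>y\}$ are intervals, and
$$
w=\int_0^A\big(w_{\{f_1>y\}}-w_{\{f_2>y\}}\big)\,dy .
$$
So $w$ is bounded, and $w^r$ is a signed sum of integrals of the products just considered. Dominated convergence gives the existence of $\omega_r$. ∎

Consequently, for every $f$ of bounded variation and every $\rho_n$ with leading term $cC_1^k$,
$$
\frac{D(\rho_n(\sigma))-\mathbb ED(\rho_n(\sigma))}{c\,n^p}\longrightarrow Y-\mathbb EY\quad\text{in law},\tag{11}
$$
with $Y$ determined by (3). In [8, Theorem 9.3], which concerns general test functions, the existence of a limit is an assumption.

The shift $\mathbb EY$ is a positive multiple of $\omega_1$. It vanishes for an arc with irrational endpoints. So the convergence statement of Theorem 1 holds for all irrational $\alpha,\beta$, with (3) in place of (1).

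Formula (1) itself can fail if only $\alpha,\beta$ are assumed independent. Take $\alpha<1/2$ irrational and $\beta=1-\alpha$. These two numbers are linearly independent over $\mathbb Q$, but $w(\ell)=2\{\ell\alpha\}-1$. Hence $\omega_2=1/3$, and the limiting variance is twice the value given by (1).

### 5.2. All irreducible representations with a fixed tail

Let $\lambda\vdash k$ and $n\ge2k$. The classical character polynomial formula [7, I.7, Example 14] states that
$$
\chi^{(n-k,\lambda)}(\sigma)=\sum_\mu(-1)^{k-|\mu|}\sum_{\nu\vdash|\mu|}\chi^\mu(\nu)\prod_j\binom{C_j(\sigma)}{m_j(\nu)}.
$$
Here $\mu$ runs over the partitions obtained by removing at most one box from each row of $\lambda$, and $m_j(\nu)$ is the number of parts of $\nu$ equal to $j$.

The only term of degree $k$ has $\mu=\lambda$ and $\nu=(1^k)$, and all other terms have lower degree. Thus Theorems 1 and 2 and the limit (11) hold for $S^{(n-k,\lambda)}$, with $c=\dim S^\lambda/k!$.

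### 5.3. A description of the limit

Let $(x_i)$ be the points, in decreasing order, of a Poisson process on $(0,\infty)$ with intensity $\theta e^{-x}\,dx/x$. The sum $T=\sum_ix_i$ has the Gamma$(\theta)$ law. It is independent of the sequence $P_i=x_i/T$, which has the Poisson–Dirichlet law [5, Chapter 9].

Independently, let $W_i$ be i.i.d. with the limiting empirical distribution of $w$, so that $\mathbb EW_i^r=\omega_r$. By Campbell's formula [5, Chapter 3], the variable
$$
\sum_ix_i^pW_i=T^p\sum_iP_i^pW_i
$$
has $r$-th cumulant $\theta\Gamma(rp)\omega_r$. Its $m$-th moment is therefore $B_m$. Dividing by $\mathbb ET^{mp}=\Gamma(mp+\theta)/\Gamma(\theta)$ and comparing with (9) gives
$$
Y\overset{d}{=}\sum_iP_i^{\,k-1}W_i .
$$
For $k=2$, this is the mean of a Dirichlet process. The density (2) is thus an instance of the theory of Cifarelli and Regazzini [3].
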